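\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\capa}{Cap}
\DeclareMathOperator{\id}{id}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ts}{\widetilde{\sigma}}
\newcommand{\tg}{\widetilde{g}}

\begin{document}

\title{Quasisymmetric uniformization of sub-Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which closed sub-Riemannian manifolds are quasisymmetrically equivalent to Riemannian manifolds, in every dimension and with no assumption on the singular set. A parametrization exists if and only if the conformal capacities of annuli are bounded, and if and only if the weights of the blow-ups satisfy an explicit inequality. In particular, every closed sub-Riemannian surface has one. The main step is a construction that folds a thin tube into any other of sufficient volume and can be iterated without accumulating distortion.
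\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a connected manifold of dimension $n\geq 2$, and let $X_1,\dots,X_m$ be smooth vector fields whose brackets of length at most $\nu$ span every tangent space. They define a sub-Riemannian (Carnot--Carath\'eodory) metric
\[
d(x,y)=\inf\int_0^1\big(c_1(t)^2+\cdots+c_m(t)^2\big)^{1/2}\,dt,
\]
where the infimum runs over absolutely continuous curves from $x$ to $y$ with velocity $\sum c_iX_i$. We assume neither constant rank nor equiregularity. The simplest examples in which the rank drops are the Grushin planes, given by $\partial_x$ and $x^\alpha\partial_y$ with $\alpha\in\mathbb{N}$. We refer to Bella\"iche \cite{Bel} for background.

The \emph{quasisymmetric uniformization problem} asks which metric manifolds are quasisymmetrically equivalent to smooth ones. In dimension two much is known. Bonk and Kleiner \cite{BK} parametrized all Ahlfors $2$-regular, linearly locally contractible spheres, and Rajala \cite{Raj} characterized by modulus bounds the planes of locally finite area that have a quasiconformal parametrization. The Bonk--Kleiner theorem fails in higher dimensions, by examples of Semmes \cite{Sem} and Heinonen and Wu \cite{HW}. General positive results there typically assume some form of flatness; see David and Vellis \cite{DV} and Huang, Bian and Li \cite{HBL} for recent ones.

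Sub-Riemannian metrics are far from flat, and both answers occur. By the differentiation theorem of Margulis and Mostow \cite{MM}, an equiregular structure has quasisymmetric charts only if it is Riemannian. On the other hand, Meyerson \cite{Mey} found an explicit quasisymmetry from the Grushin plane onto $\R^2$. Ackermann \cite{Ack} and Gartland, Jung and Romney \cite{GJR} built the quasiconformal theory of the Grushin plane on this map. The latter authors showed that it preserves the moduli of rings, although the area is not locally finite. Romney \cite{Rom} treated a class of conformal deformations of $\R^n$ that generalizes the Grushin plane. Wu \cite{Wu} studied a family of higher-dimensional Grushin spaces and brought out the role of their fractal singular hyperplanes. These parametrizations depend on a special form of the metric. In this paper we solve the problem for arbitrary smooth vector fields.

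The statement requires some notation. Let $\fg=\fg_1\oplus\cdots\oplus\fg_\nu$ be the free nilpotent Lie algebra of step $\nu$ on $m$ generators, with an inner product for which the layers are orthogonal and the generators orthonormal. The dilation $\delta_r$ multiplies $\fg_i$ by $r^i$. Let $\xi\mapsto X_\xi$ be the linear map sending each bracket of at most $\nu$ generators to the same bracket of the $X_i$. For $r>0$ and $v\in T_xM$ put
\[
|v|_r=\min\{|\xi|:X_{\delta_r\xi}(x)=v\},\qquad \fk(x,r)=\{\xi\in\fg:X_{\delta_r\xi}(x)=0\}.
\]
The norm $|\cdot|_r$ comes from a Riemannian metric $g_r$, and the metrics $r^2g_r$ are Riemannian approximations of $d$. The \emph{conformal capacity} of an annulus is
\[
\capa(x,r)=\liminf_{t\to0}\ \inf_u\int_M|du|_t^n\,d\vol_{g_t},
\]
where $u:M\to[0,1]$ is smooth, equals $1$ on $B(x,r)$, and vanishes outside $B(x,2r)$.

A \emph{blow-up} at $p\in M$ is a limit $\fh=\lim\fk(x_j,r_j)$ in the Grassmannian, with $x_j\to p$ and $r_j\to0$. Mohsen \cite{Moh} showed that blow-ups are subalgebras and that they describe all Gromov--Hausdorff limits of rescalings of $M$. Suppose that $\fh$ is \emph{graded}, that is, invariant under dilations, and let $\fn$ be its normalizer. The \emph{weights} of $\fh$ are the degrees $a_1\leq\cdots\leq a_k$ of a homogeneous basis of $\fn/\fh$. Here $1\leq k\leq n$, since $\fg$ is nilpotent and $\fh$ has codimension $n$. We call $\fh$ \emph{Euclidean} if it contains $[\fg,\fg]$, and \emph{subcritical} if
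\begin{equation}\label{equ:subcritical}
a_1+\cdots+a_k<n\,a_1.
\end{equation}
Note that (\ref{equ:subcritical}) forces $k<n$. Geometrically, $\fn/\fh$ corresponds to the most singular stratum of the limit space, and $(a_1+\cdots+a_k)/a_1$ is the conformal dimension of that stratum in the sense of Pansu \cite{Pan}. Our main result is the following.

\begin{thm}\label{thm:main}
Let $(M,d)$ be a closed sub-Riemannian manifold of dimension $n\geq2$. The following are equivalent.
\begin{itemize}
\item[(a)] There is a quasisymmetric homeomorphism from $(M,d)$ onto $M$ equipped with a Riemannian metric.
\item[(b)] Every point has a neighborhood that is quasisymmetrically equivalent to an open subset of $\R^n$.
\item[(c)] Every point has a neighborhood that embeds quasisymmetrically in an Ahlfors $n$-regular metric space.
\item[(d)] $\capa(x,r)$ is bounded, uniformly for $x\in M$ and small $r$.
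\item[(e)] Every graded blow-up is Euclidean or subcritical.
\end{itemize}
\end{thm}

Thus, for these spaces, quasisymmetric equivalence to an Ahlfors $n$-regular space does yield a parametrization in every dimension. There is also a local version.

\begin{thm}\label{thm:local}
A point $p$ of a sub-Riemannian $n$-manifold has a neighborhood quasisymmetrically equivalent to an open subset of $\R^n$ if and only if every graded blow-up at $p$ is Euclidean or subcritical.
\end{thm}

The implications (a) $\Longrightarrow$ (b) $\Longrightarrow$ (c) are clear. The implications (c) $\Longrightarrow$ (d) and (d) $\Longrightarrow$ (e) are Propositions \ref{prop:capacity} and \ref{prop:necessity}; the second adapts the length--volume argument of \cite{Pan}. The substance of the theorem is (e) $\Longrightarrow$ (a), which occupies Sections \ref{sec:folding} and \ref{sec:parametrization}. While $\fk(x,r)$ stays near a subcritical blow-up, the geometry is organized around a $k$-dimensional submanifold. Inequality (\ref{equ:subcritical}) says that a tube about this submanifold at one scale has room, in volume, for a suitably rescaled tube at a much smaller scale. We show that volume is the only obstruction to fitting it there (Proposition \ref{prop:fold}), and that the resulting distortion can be made independent of the earlier distortion (Proposition \ref{prop:step}). Each point passes near a bounded number of blow-ups, so a bounded number of such iterations suffices.

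Folding a thin box into a thick one is a classical device; see Guth \cite{Guth}. The use of rapid oscillations with slowly varying parameters, one direction at a time, goes back to Nash \cite{Nash}. Iterated maps of tubes are used by Romney and Vellis \cite{RV}, following Wu, to embed Grushin planes. A different scale-by-scale correction of distortion, for nearly flat hypersurfaces, appears in \cite{HBL}.

The last two sections contain applications. In Section \ref{sec:surfaces} we uniformize all closed sub-Riemannian surfaces. In Section \ref{sec:examples} we find the exact threshold for a family of Grushin spaces, and we show that tangent cones at fixed base points do not decide the problem.

\section{Definitions and Riemannian approximations}\label{sec:definitions}

Unless stated otherwise, $M$ is closed and carries an auxiliary Riemannian metric $g$ with distance $d_g$. The letters $C,c$ denote positive constants that may change from line to line, and $\asymp$ denotes comparability.

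\begin{defi}
An embedding $f:(X,d)\to(Y,d')$ is \emph{quasisymmetric} if there is a homeomorphism $\eta$ of $[0,\infty)$ such that $d(x,y)\leq t\,d(x,z)$ implies $d'(f(x),f(y))\leq\eta(t)\,d'(f(x),f(z))$. It is \emph{weakly quasisymmetric} if this holds for $t=1$. A metric space is \emph{Ahlfors $n$-regular} if it has a Borel measure giving mass $\asymp r^n$ to each ball whose radius $r$ is at most the diameter of the space.
\end{defi}

A weakly quasisymmetric embedding of a connected doubling space into a doubling space is quasisymmetric \cite[Theorem 10.19]{Hei}.

\begin{defi}
A Riemannian metric has \emph{bounded geometry near} a set $E$ if each point of $E$ is the center of a chart, defined on a Euclidean ball of fixed radius, in which the metric is uniformly comparable to the Euclidean one and has uniformly bounded derivatives of every order. A function or tensor is \emph{controlled} near $E$ if it is uniformly bounded in every $C^l$ norm in these charts. We call all these bounds the \emph{data}.
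\end{defi}

We use the scaling theorem of Nagel, Stein and Wainger \cite{NSW} in the following form; see \cite[Theorem 7.1 and Section 7.1.1]{SS}.

\begin{thm}\label{thm:NSW}
There are $r_0,C>0$ such that for $x\in M$ and $r\leq r_0$ there is a chart $\Phi_{x,r}$, defined on the unit ball and centered at $x$, whose image lies between $B(x,r/C)$ and $B(x,Cr)$ and which has the following properties. The fields $\Phi_{x,r}^*X_{\delta_r\xi}$ with $|\xi|\leq1$ are bounded in every $C^l$ norm, uniformly in $x$ and $r$. Their values at each point include all vectors of length at most $1/C$. The density of $\Phi_{x,r}^*\vol_g$ is comparable to $\vol_g B(x,r)$, and $\vol_g$ is doubling on $(M,d)$.
\end{thm}

We take $r_0<\min\{1,\diam M/10\}$. By the theorem, $g_r$ has bounded geometry and $x\mapsto\fk(x,r)$ is controlled, uniformly for $r\leq r_0$. Also $\vol_{g_r}\asymp\vol_g/\vol_gB(x,r)$ on $B(x,r)$. A function is controlled for $g_r$ exactly when it and its iterated derivatives along the fields $X_{\delta_r\xi}$, $|\xi|\leq1$, are bounded. It is then controlled at all smaller scales as well. The definition of $g_r$ gives
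\begin{equation}\label{equ:scales}
t^{-1}|v|_r\leq|v|_{tr}\leq t^{-\nu}|v|_r\quad(0<t\leq1),\qquad \fk(x,tr)=\delta_t^{-1}\fk(x,r).
\end{equation}
If $d_r$ is the distance of $g_r$, then
\begin{equation}\label{equ:distances}
d_r\leq d/r,\qquad\text{and}\qquad d\leq Cr\,d_r^{1/\nu}\ \text{ where }d_r\leq1.
\end{equation}
Indeed, the first inequality is immediate, and Theorem \ref{thm:NSW} shows that $d_r\leq1$ implies $d\leq Cr$. Applying this at the scale $tr$ with $t=d_r^{1/\nu}$ gives the second.

For the maps that we construct we keep track of only two derivatives.

\begin{defi}
Let $F$ be a local diffeomorphism between Riemannian manifolds, with covariant Hessian $\nabla dF$. At a given point, $F$ is \emph{$K$-bounded} if $\|dF\|$, $\|dF^{-1}\|$ and $\|\nabla dF\|$ are at most $K$. It is \emph{$K$-regular} if
\[
\|dF^{-1}\|\,\|dF\|+\|dF^{-1}\|\,\|\nabla dF\|\leq K.
\]
The first summand is the \emph{dilatation}. We say ``from $\gamma$'' or ``to $\gamma$'' to specify the metric on the source or the target.
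\end{defi}

Three elementary facts will be used repeatedly.
\begin{itemize}
\item[(R1)] Compositions and inverses of bounded maps are bounded. If $F$ is regular and $T$ is bounded, then $F\circ T$ is regular. The new constants depend only on the old ones.
\item[(R2)] Replacing the source metric $\gamma$ by $h^{-2}\gamma$, with $h$ constant, preserves the dilatation and multiplies $\|dF^{-1}\|\,\|\nabla dF\|$ by $h$.
\item[(R3)] Along a curve on which $F$ is $K$-regular, the logarithms of the singular values of $dF$ are $K$-Lipschitz in arclength.
\end{itemize}
The identity is bounded from $g_r$ to $g_{r'}$ when $r\asymp r'$. Hence regularity from $g_r$ and regularity from $g_{r'}$ are quantitatively equivalent.

We can already prove (c) $\Longrightarrow$ (d).

\begin{prop}\label{prop:capacity}
Let $f$ be a quasisymmetric embedding of an open set $V\subset M$ in an Ahlfors $n$-regular space. Then $\capa(x,r)\leq C$ whenever $r\leq r_0$ and $B(x,3r)\subset V$.
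\end{prop}
\begin{proof}
Let $B=B(x,4r/3)$, and let $\Delta$ be the distance between $f(B)$ and $f(V\setminus B(x,5r/3))$. Quasisymmetry gives $\diam f(B(x,3r))\leq C\Delta$. Put $\phi=(1-\dist(f(\cdot),f(B))/\Delta)_+$, extended by zero outside $V$.

Take a maximal $t$-separated set $\{y_i\}$ in $M$. The charts $\Phi_{y,Ct}$ provide a partition of unity $\{\psi_i\}$ with $\psi_i$ supported in $B(y_i,C_1t)$ and $|d\psi_i|_t\leq C$. For small $t$, the function $u=\sum\phi(y_i)\psi_i$ competes in the definition of $\capa(x,r)$. Its differential vanishes outside the balls $B(y_i,t)$ with $y_i\in B(x,2r)$. Each of these has $g_t$-volume at most $C$, and on it
\[
|du|_t\leq C\Delta_i/\Delta,\qquad \Delta_i=\diam f(B(y_i,(C_1+1)t)).
\]
By quasisymmetry, the balls of radius $c\Delta_i$ about the points $f(y_i)$ are disjoint. They lie in a ball of radius $C\Delta$, so $\sum\Delta_i^n\leq C\Delta^n$. This bounds the energy of $u$.
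\end{proof}

\section{Capacity and blow-ups}\label{sec:necessity}

Let $G$ be the simply connected group with Lie algebra $\fg$, with the left-invariant sub-Riemannian metric defined by the generators. Mohsen's theorem \cite[Theorem A]{Moh} states that if $r_j\to0$ and $\fk(x_j,r_j)\to\fh$, then $(M,d/r_j,x_j)$ converges in the pointed Gromov--Hausdorff sense to $(H\backslash G,d,o)$. Here $H=\exp\fh$, the metric is the quotient metric, and $o$ is the trivial coset. (He uses $G/H$ and right-invariant fields, which is isometric.) The following proposition gives (d) $\Longrightarrow$ (e).

\begin{prop}\label{prop:necessity}
Suppose that $r_j\to0$, that $\fk(x_j,r_j)$ converges to a graded blow-up $\fh$, and that $\capa(x_j,r_j)$ is bounded. Then $\fh$ is Euclidean or subcritical.
\end{prop}
\begin{proof}
Choose $t_j\leq r_j/j$ and competitors $u_j$ such that the measures $\mu_j=|du_j|_{t_j}^n\vol_{g_{t_j}}$ have bounded mass. Let $B$ be a small ball of radius $\rho\geq t_j$, and write $u_B$ for the $\vol_g$-average of $u$ over $B$. Jerison's Poincar\'e inequality \cite{Jer} states that $(|u-u_B|^2)_B\leq C\rho^2(\sum_i|X_iu|^2)_B$. We have $|X_iu|\leq|du|_{t_j}/t_j$, and $\vol_{g_{t_j}}\geq(\rho/t_j)^n\vol_{g_\rho}$ by (\ref{equ:scales}). H\"older's inequality therefore gives
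\begin{equation}\label{equ:poincare}
\big(|u_j-(u_j)_B|\big)_B^{\,n}\leq C(\rho/t_j)^n\int_B|du_j|_{t_j}^n\,d\vol_{g_\rho}\leq C\mu_j(B).
\end{equation}

Realize the convergence to $Z=H\backslash G$ in a common metric space. After passing to a subsequence, $\mu_j$ converges weakly to a finite measure $\mu$ on $Z$. For each $y\in Z$ choose $y_j\in M$ converging to $y$, and let $U(y,\rho)$ be the limit of $(u_j)_{B(y_j,\rho r_j)}$ along a fixed nonprincipal ultrafilter. Then $U(y,\rho)=1$ if $d(y,o)<1-\rho$, and $U(y,\rho)=0$ if $d(y,o)>2+\rho$. By (\ref{equ:poincare}) and doubling,
\begin{equation}\label{equ:oscillation}
|U(y,\rho)-U(y',\rho)|^n\leq C\mu(B(y,3\rho))\qquad\text{if }d(y,y')<\rho.
\end{equation}

The group $N=\exp(\fn)/H$ acts freely and isometrically on $Z$ by left multiplication, compatibly with dilations. The function $\|v\|=d(vo,o)$ on $N$ is continuous, homogeneous of degree one, and positive off the identity. Hence $\{\|v\|\leq\rho\}$ has Haar measure $c\rho^Q$, where $Q=a_1+\cdots+a_k$. The orbit $No$ is closed, dilation invariant and $k$-dimensional. If $k<n$, choose $z\in Z$ with $\dist(z,No)=1$. If $k=n$, let $z=o$. Choose a nonzero $\xi\in\fn/\fh$ of degree $a_1$ with $d(\exp(\xi)z,z)<1/10$, and a positive integer $R$ with $\|\exp(R\xi)\|>4$.

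For $t=4^{-i}$ put $z_t=\delta_tz$, $v_t=\exp(t^{a_1}\xi)$, $\rho=t/10$ and $L=Rt^{-a_1}$. Let $\|v\|\leq1/2$. Consecutive points of the chain $vv_t^lz_t$, $0\leq l\leq L$, are at distance less than $\rho$. For small $t$, the function $U(\cdot,\rho)$ is $1$ at the first point and $0$ at the last. By (\ref{equ:oscillation}) and H\"older's inequality,
\[
1\leq CL^{n-1}\sum_{l=0}^{L-1}\mu\big(B(vv_t^lz_t,3\rho)\big).
\]
We integrate in $v$ and use the right invariance of Haar measure to get
\[
1\leq CL^n\int_N\mu\big(B(vz_t,3\rho)\big)\,dv\leq CL^nt^Q\mu(A_t),
\]
where $A_t$ is the $3\rho$-neighborhood of $Nz_t$. The last step is Fubini's theorem: if $vz_t$ and $v'z_t$ are within $3\rho$ of the same point, then $\|v^{-1}v'\|\leq Ct$.

Thus $\mu(A_t)\geq c\,t^{na_1-Q}$, and so $Q\leq na_1$. If $k=n$, then $\fn/\fh=\fg/\fh$ is generated in degree one. Hence all weights equal $1$ and $\fh$ is Euclidean. If $k<n$, then on $A_t$ the distance to $No$ lies between $0.7t$ and $1.3t$. These sets are disjoint, so $\mu(A_t)\to0$ and $Q<na_1$.
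\end{proof}

\section{Folding}\label{sec:folding}

This section is purely Riemannian. We begin by folding a planar strip into one that is $\lambda$ times shorter and about $\lambda$ times wider. It matters that the construction depends smoothly on its parameters while its period stays fixed.

\begin{lemm}\label{lemm:planar}
There are absolute constants $\kappa_0\in(0,1/100)$ and $C$, and diffeomorphisms $P_{\omega,\lambda}$ of the $(u,v)$-plane depending smoothly on $\omega,\lambda\geq1$, with the following properties.
\begin{itemize}
\item[(1)] $P_{\omega,\lambda}$ commutes with $(u,v)\mapsto(u+1,v)$ and is the identity where $|v|\geq1/2$. Also $P_{\omega,1}=\id$.
\item[(2)] As a map from $\lambda^2\omega^2du^2+dv^2$ to $\omega^2du^2+dv^2$, the map $P=P_{\omega,\lambda}$ satisfies $\|dP\|,\|dP^{-1}\|\leq C$ and $\|\nabla dP\|\leq C\lambda$ on the strip $|v|\leq\kappa_0/\lambda$.
\end{itemize}
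\end{lemm}
\begin{proof}
Identify the target isometrically with $\mathbb{C}$ by $z=\omega u+iv$. Fix smooth monotone functions $\beta,\psi$ with $\beta=1$ on $[0,1/8]$, $\beta=0$ on $[1/4,\infty)$, $\psi=0$ on $(-\infty,2/3]$ and $\psi=1$ on $[1,\infty)$. For each integer $j$ with $0\leq j<\omega-2/3$, twist the disc $|z-j|\leq1/4$ by
\[
z\mapsto j+(z-j)\exp\big(i(\lambda-1)\psi(\omega-j)\beta(|z-j|)\big),
\]
and repeat this with period $\omega$. The twisted discs are at least $1/6$ apart. The image $\Gamma$ of the real axis is an embedded curve in $|\operatorname{Im}z|\leq1/4$ that depends smoothly on $(\omega,\lambda)$. At least $\lfloor\omega\rfloor$ discs per period are fully twisted, so the length $\ell$ of a period satisfies $\ell\asymp\omega\lambda$.

Within distance $1/3$ of a center, $\Gamma$ is a translate of $z(t)=te^{i\vartheta(t)}$, where $\vartheta(t)=\mu\beta(|t|)$ and $0\leq\mu\leq\lambda$. This curve has speed at least $1$ and tangent angle $\vartheta+\arctan(t\vartheta')$. Hence the curvature $\varkappa$ of $\Gamma$ and its arclength derivative satisfy
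\begin{equation}\label{equ:curvature}
|\varkappa|\leq C\lambda,\qquad|\varkappa'|\leq C\lambda^2.
\end{equation}
We claim that for small $\kappa_0$, two points of $\Gamma$ at distance $\Delta\leq4\kappa_0/\lambda$ bound an arc of length at most $C\Delta$. They lie on a common straight segment or on a common spiral, and we need only consider $z(t)$ and $z(t')$. Then $\big||t|-|t'|\big|\leq\Delta$, so $\phi=|\vartheta(t)-\vartheta(t')|\leq C\kappa_0\leq1$. If $tt'<0$, the angle between the two points is obtuse. Then $|t|,|t'|\leq\Delta$, and both points lie on the straight central segment. If $tt'\geq0$, the arc has length at most $|t-t'|+\phi$. Moreover, either $\phi=0$ or $|t|,|t'|\geq1/16$, so $\phi\leq C\Delta$. This proves the claim.

Let $\zeta(u)$ parametrize $\Gamma$ with constant speed $\ell$, with $\zeta(0)=0$ and $\zeta(u+1)=\zeta(u)+\omega$. Put
\[
\Psi_\lambda(u,v)=\zeta(u)+iv\,\zeta'(u)/\ell,\qquad|v|\leq2\kappa_0/\lambda.
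\]
For small $\kappa_0$, (\ref{equ:curvature}) shows that $\Psi_\lambda$ satisfies the estimates in (2). It is also injective. Indeed, by the claim, two points with the same image lie in a rectangle of diameter $C\kappa_0/\lambda$ in the coordinates $(\ell u,v)$. On that rectangle $d\Psi_\lambda$ is within $C\kappa_0$ of a fixed rotation.

Finally, $\Psi_1$ is the inclusion. Take a cutoff $\chi$ equal to $1$ on $[-1,1]$ and supported in $(-2,2)$. Define a periodic vector field whose value at $\Psi_\lambda(u,v)$ is $\chi(\lambda v/\kappa_0)\,\partial_\lambda\Psi_\lambda(u,v)$ and which vanishes elsewhere. Let $P_{\omega,\lambda}$ be its flow from time $1$ to time $\lambda$. The strips $|v|\leq\kappa_0/\lambda$ shrink as $\lambda$ grows, so $P_{\omega,\lambda}=\Psi_\lambda$ on them.
\end{proof}

In the rest of this section $S$ is a $k$-manifold, $1\leq k<n$, and $q=n-k$. We write $e$ for the Euclidean metric on $\R^q$ and $\BB(h)$ for the open ball of radius $h$ about its origin. Given a metric $\gamma$ on $S$, let $E^\rho$ denote the open $\rho$-neighborhood of $E\subset S$.

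\begin{prop}\label{prop:fold}
There are $\kappa\in(0,1)$ and $K_0$, depending only on $n$, with the following property. Let $\gamma$ have bounded geometry near a compact set $E\subset S$, and let $\gamma'$ be a metric that is controlled near $E$. Let $\rho>0$ and $J\geq1$, and suppose that
\[
\gamma'\geq\gamma,\qquad\vol_{\gamma'}\leq J^q\vol_\gamma\qquad\text{at all points of }E.
\]
Then there are $h_0,C>0$, depending only on the data, $\rho$ and $J$, such that for each $h\leq h_0$ there is a diffeomorphism $T$ of $S\times\R^q$, compactly supported in $E^\rho\times\BB(h)$, satisfying:
\begin{itemize}
\item[(1)] in the metric $h^{-2}(\gamma\oplus e)$, the map $T$ is $C$-bounded and moves points by at most $C$;
\item[(2)] with $h'=\kappa h/J$, the map $T$ is $K_0$-bounded from $(h')^{-2}(\gamma'\oplus e)$ to $(h')^{-2}(\gamma\oplus e)$ on $E\times\BB(h')$.
\end{itemize}
\end{prop}
\begin{proof}
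Write $\gamma'=\gamma(A\,\cdot,\cdot)$ and $\gamma_t=\gamma(A^t\cdot,\cdot)$ for $0\leq t\leq1$. Take a maximal $\varrho$-separated subset of $E$, and call the balls of radius $3\varrho$ about its points \emph{patches}. By a linear change of chart, each patch has coordinates $x$ in which, at its center,
\[
\gamma=\sum dx_i^2,\qquad\gamma'=\sum\Lambda_i^2dx_i^2,\qquad\Lambda_i\geq1,\qquad\prod\Lambda_i\leq J^q.
\]
Fix $\varrho<\rho/4$ so small, in terms of the data, that two things hold. First, on each patch $\gamma_t$ is within a factor $2$ of $\sum\Lambda_i^{2t}dx_i^2$ for all $t$. Second, the patches fall into $N=N(n)$ families, each consisting of disjoint patches. Choose controlled functions $\chi_1,\dots,\chi_N\geq0$ such that $\chi_p$ is compactly supported in the union of the $p$-th family and $\sum\chi_p\leq1$, with equality on $E$. For $0\leq p\leq N$ put
\[
t_p=\chi_1+\cdots+\chi_p,\qquad\gamma^p=\gamma_{t_p},\qquad R_p=\tfrac14\kappa_1^pJ^{-t_p},
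\]
where $\kappa_1=\kappa_0^{kq}/\sqrt q$. Let $\kappa$ be the least value of $\kappa_1^N/4$ for $1\leq k<n$, so that $hR_p\geq h'$.

We shall construct diffeomorphisms $T_p$, with the required support and satisfying (1), such that $T_p$ maps the tube $\{|w|\leq hR_p\}$ into $\{|w|\leq hR_{p-1}\}$ and satisfies there
\begin{equation}\label{equ:move}
\|dT_p\|,\ \|dT_p^{-1}\|\leq C(n),\qquad\|\nabla dT_p\|\leq C(n)/h'
\end{equation}
as a map from $\gamma^p\oplus e$ to $\gamma^{p-1}\oplus e$. Then $T=T_1\circ\cdots\circ T_N$ proves the proposition.

Let $T_p$ be the identity outside the $p$-th family, and consider one patch of that family. A \emph{state} consists of controlled functions $\mu_1,\dots,\mu_k\geq1$ and $b_1,\dots,b_q\leq1/(4\sqrt q)$ of $x$, independent of $h$ and bounded away from zero. It determines a metric $\sum\mu_i^2dx_i^2+|dw|^2$ and a box $\{|w_l|\leq hb_l(x),\ 1\leq l\leq q\}$. Start with $\mu_i=\Lambda_i^{t_{p-1}}$ and $b_l=R_{p-1}/\sqrt q$. For each of the $kq$ pairs $(i,l)$ in turn, pass to a new state as follows. With $\lambda=\Lambda_i^{\chi_p/q}$, multiply $\mu_i$ by $\lambda$, divide $b_l$ by $\lambda$, and then multiply all of $b_1,\dots,b_q$ by $\kappa_0$. In the final state $\mu_i=\Lambda_i^{t_p}$ and
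\[
b_l=\kappa_1R_{p-1}\Big(\prod\Lambda_i\Big)^{-\chi_p/q}\geq R_p.
\]
The first box lies in the tube of index $p-1$, and the last contains the tube of index $p$. It is therefore enough to find, for each passage, a diffeomorphism that maps the new box into the old one and satisfies (\ref{equ:move}) from the new metric to the old.

Let $\mu_i,b_l$ refer to the old state, and let $w'$ denote the coordinates of $w$ other than $w_l$. Fix a cutoff $\psi$ equal to $1$ on $[0,1/3]$ and to $0$ on $[1/2,\infty)$. At the point $z=(x,w)$, apply the map of Lemma \ref{lemm:planar} in the variables
\[
u=x_i/h,\qquad v=w_l/(hb_l(x)),
\]
with parameters $\omega=\mu_i(x)/b_l(x)$ and $\lambda(x)^{\psi(|w'|/h)}$. Convert back using the same factors $h$ and $hb_l(x)$, and leave the other coordinates fixed. The resulting map has the form
\[
z\mapsto z+hV(x,z/h),
\]
where $V$ is independent of $h$ and has bounded derivatives of every order. It is the identity where $\chi_p=0$ and where $|w|\geq3h/4$.

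Freezing the first argument of $V$ at the point under consideration changes the first derivative by $O(h)$ and the second by $O(1)$. Here and below the implied constants depend only on the data, $\rho$ and $J$. The frozen maps are rescalings of a compact family of periodic diffeomorphisms. So for small $h$ our map is a local diffeomorphism satisfying (1). Since it extends by the identity to a proper map of $\R^n$, it is a diffeomorphism. It moves $x$ by $O(h)$, and sends a point of the new box to one whose normal coordinates are at most half the old bounds at $x$. Thus for small $h$ it maps the new box into the old one.

On the new box $\psi=1$. For frozen coefficients we have
\[
\mu_i^2dx_i^2+dw_l^2=(hb_l)^2(\omega^2du^2+dv^2).
\]
By Lemma \ref{lemm:planar}(2), the differential of the frozen map and its inverse are bounded by an absolute constant, and its Hessian is bounded by $C\lambda/(hb_l)\leq C/h'$. Unfreezing the map and the metrics adds $O(h)$ to the first two bounds and $O(1)$ to the third, Christoffel symbols included. Returning from the first and last states to $\gamma^{p-1}\oplus e$ and $\gamma^p\oplus e$ costs an absolute factor and another $O(1)$ in the Hessian. Since $1/h'\geq1/h$, all errors are absorbed when $h$ is small.
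\end{proof}

We now apply Proposition \ref{prop:fold} twice. The first application resets the distortion of a given map to a dimensional constant, at the price of narrowing the tube. The second carries out the change of metric. In the statement, the order of the quantifiers is essential.

\begin{prop}\label{prop:step}
There is $K_1=K_1(n)$ with the following property. Let $E\subset S$ be compact, let $E^\rho$ be relatively compact, let $\gamma$ have bounded geometry near $E^\rho$, and let $K\geq1$. Then there is $\theta>0$, depending only on $K$, $\rho$ and the data of $\gamma$, for which the following holds.

Let $\Lambda\geq2$, let $D$ be a positive diagonal $q\times q$ matrix with $\|D\|\leq1/2$, and let $\gamma'$ be a metric, controlled near $E$, such that
\begin{equation}\label{equ:room}
\gamma'\geq\Lambda^2\gamma,\qquad\vol_{\gamma'}\leq\theta\Lambda^n\vol_\gamma\qquad\text{at all points of }E.
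\end{equation}
Let $\tau\leq\tau_0$, and let $F:E^\rho\times\BB(\tau)\to(M,g)$ be $K$-regular from $\tau^{-2}(\gamma\oplus e)$. Then there is a compactly supported diffeomorphism $T$ of $E^\rho\times\BB(\tau)$ such that:
\begin{itemize}
\item[(1)] in the metric $\tau^{-2}(\gamma\oplus e)$, the map $T$ is $C$-bounded and moves points by at most $C$;
\item[(2)] $F\circ T\circ(\id\times D)$ is $K_1$-regular from $\tau^{-2}(\gamma'\oplus e)$ on $E\times\BB(\tau)$.
\end{itemize}
Here $\tau_0,C>0$ depend only on $K,\rho,\Lambda,D$ and the data of $\gamma$ and $\gamma'$.
\end{prop}
\begin{proof}
Let $E'$ be the closure of $E^{\rho/2}$ and assume $\tau<\rho/8$. We first work with $\overline\gamma=\tau^{-2}\gamma$ and the normal variable $w/\tau$, which we again call $w$. In these units $\overline\gamma$ has bounded geometry uniformly in $\tau$. Until we return to the original units, all constants depend only on $K$ and the data of $\gamma$.

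Consider the inner products $\|dF\|^{-2}F^*g$ on $T_sS\oplus\R^q$ at the points $(s,0)$. They lie between $K^{-2}$ and $1$ times $\overline\gamma\oplus e$ and are uniformly Lipschitz in $s$. By mollification there is a controlled field of inner products $\Gamma(s)$ on the $3$-neighborhood of $E'$ with
\[
\Gamma\leq\|dF\|^{-2}F^*g\leq4\Gamma.
\]
Let $\widehat\gamma$ be the restriction of $\Gamma$ to $TS$. Define $A_1(s):\R^q\to T_sS$ by requiring $(A_1w,w)$ to be $\Gamma$-orthogonal to $T_sS$. There is a unique positive definite matrix $A_2(s)$ for which
\begin{equation}\label{equ:straighten}
(v,w)\mapsto(v+A_1A_2w,\ A_2w)
\end{equation}
is an isometry from $\widehat\gamma\oplus e$ to $\Gamma$. Both $A_1$ and $\log A_2$ are controlled. Multiply the vector fields $(0,(\log A_2)w)$ and $(A_1w,0)$ by a controlled cutoff, equal to $1$ where $\dist(s,E')\leq1$ and $|w|\leq1/2$, and supported where $\dist(s,E')<2$ and $|w|<1$. Let $T_1$ be the time-one flow of the first field followed by that of the second. It fixes the points $(s,0)$, and its differential there is (\ref{equ:straighten}) if $\dist(s,E')<1$.

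At these points $F\circ T_1$ has dilatation at most $2$ from $\widehat\gamma\oplus e$. It is also $C$-regular by (R1). By (R3) and (R2), if $h_1$ is small, then $F\circ T_1$ is $4$-regular from $h^{-2}(\widehat\gamma\oplus e)$ for every $h\leq h_1$, on the set where $\dist(s,E')<1$ and $|w|<h_1$. We have $\widehat\gamma\leq\overline\gamma\leq4K^2\widehat\gamma$. After decreasing $h_1$, we may apply Proposition \ref{prop:fold} to the pair $(\widehat\gamma,\overline\gamma)$, the set $E'$ and the width $h_1$, with support in the set just described. We obtain a map $T_2$ and a width $h_1'$ such that $F\circ T_1\circ T_2$ is $C(n)$-regular from $(h_1')^{-2}(\overline\gamma\oplus e)$ on $E'\times\BB(h_1')$.

Now return to the original units. With $h=h_1'\tau$, the map $F\circ T_1\circ T_2$ is $C(n)$-regular from $h^{-2}(\gamma\oplus e)$ on $E'\times\BB(h)$. Set
\[
\theta=(\kappa h_1')^q,\qquad J=\kappa h_1'\Lambda.
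\]
By (\ref{equ:room}), on $E$ we have $\Lambda^{-2}\gamma'\geq\gamma$, with volume ratio at most $\theta\Lambda^{n-k}=J^q$. In particular $J\geq1$, unless $E$ is empty and there is nothing to prove. For small $\tau$, apply Proposition \ref{prop:fold} to $(\gamma,\Lambda^{-2}\gamma')$, the set $E$, the radius $\rho/2$ and the width $h$, and call the result $T_3$. The new width is $\kappa h/J=\tau/\Lambda$. By (R1) and (R2), $F\circ T_1\circ T_2\circ T_3$ is $K_1(n)$-regular from $\tau^{-2}(\gamma'\oplus\Lambda^2e)$ on $E\times\BB(\tau/\Lambda)$.

Finally, cut off the field $(0,-\log(\Lambda D)w)$ so that it is unchanged for $s$ near $E$ and $|w|\leq\tau/2$, and is compactly supported in $E^\rho\times\BB(\tau)$. Let $T_4$ be its time-one flow. If $|w|<\tau$, then $|\Lambda^{-t}D^{1-t}w|<\tau/2$ for $0\leq t\leq1$. Hence $T_4(s,Dw)=(s,w/\Lambda)$ for $s$ near $E$, and $T=T_1\circ T_2\circ T_3\circ T_4$ satisfies (2). Each factor satisfies (1).
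\end{proof}

\section{Quasisymmetric parametrization}\label{sec:parametrization}

This section proves (e) $\Longrightarrow$ (a). Our first task is to find the submanifolds along which to fold. They need not lie in the singular set, since a blow-up may reflect a degeneration that is visible only at intermediate scales.

Fix a graded blow-up $\fh$ that is Euclidean or subcritical. Its normalizer $\fn$ is graded. We identify $\fn^\perp$ with $\R^q$, $q=n-k$, by a homogeneous orthonormal basis. If $\fk(x,r)$ is complementary to $\fh^\perp$, then it is the graph of a linear map $A(x,r):\fh\to\fh^\perp$. This condition is open in $x$ and independent of $r$, and
\begin{equation}\label{equ:conjugation}
A(x,tr)=\delta_t^{-1}A(x,r)\delta_t.
\end{equation}
Otherwise we set $|A(x,r)|=\infty$. Given $\eta\in(0,r_0)$, call the pair $(x,r)$ \emph{close} if $r\leq\eta$ and $|A(x,r)|\leq2\eta$.

\begin{lemm}\label{lemm:spine}
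There are a $k$-dimensional submanifold $S\subset M$ and constants $\eta,C>0$ with the following properties.
\begin{itemize}
\item[(1)] If $(x,r)$ is close, then $d_r(x,y)\leq C|A(x,r)|$ for some $y\in S$. If in addition $x\in\overline S$, then $x\in S$.
\item[(2)] If $(y,r)$ is close and $y\in S$, then in the ball of radius $1/C$ of the chart $\Phi_{y,r}$, the set $S$ is a single graph with uniformly bounded derivatives of every order. The map $(v,w)\mapsto v+X_{\delta_rw}(y)$ is $C$-bi-Lipschitz from $(T_yS\oplus\R^q,g_r\oplus e)$ onto $(T_yM,g_r)$.
\item[(3)] If $\fh$ is subcritical, there are $a>0$ and $b<na$ such that whenever $y\in S$ and $(y,r')$ is close for all $r'\in[\epsilon r,r]$, the restrictions to $T_yS$ satisfy
\[
g_{\epsilon r}\geq\epsilon^{-2a}g_r,\qquad\vol_{g_{\epsilon r}}\leq\epsilon^{-b}\vol_{g_r}.
\]
\item[(4)] If $\fh$ is Euclidean and $(x,r)$ is close, then for all $t\leq1$ the identity is $C$-bounded at $x$ from $t^2g_{tr}$ to $g_r$.
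\end{itemize}
\end{lemm}
\begin{proof}
Define $\alpha:\fg\to\operatorname{Hom}(\fh,\fh^\perp)$ by letting $\alpha(\xi)\zeta$ be the $\fh^\perp$-component of $[\xi,\zeta]$. Its kernel is $\fn$, so its image $V$ has dimension $q$. The self-adjoint operators $A\mapsto\delta_t^{-1}A\delta_t$ preserve $V$, and hence commute with the orthogonal projection $\pi$ onto $V$. Put $u_r(x)=\pi A(x,r)$, and let $S$ be the set of zeros of $u_r$ at which $u_r$ is a submersion to $V$. It is a $k$-dimensional submanifold, and by (\ref{equ:conjugation}) it does not depend on $r$.

Write $Y_\xi=X_{\delta_r\xi}$. For homogeneous $\xi,\zeta$ of total degree at most $\nu$ we have $[Y_\xi,Y_\zeta]=Y_{[\xi,\zeta]}$. For larger total degree, $[\xi,\zeta]=0$ and $|[Y_\xi,Y_\zeta]|_r\leq Cr|\xi||\zeta|$ by (\ref{equ:scales}). Now let $\zeta\in\fh$, and differentiate the identity $Y_{\zeta+A(x,r)\zeta}(x)=0$ along $Y_\xi$. With $A=A(x,r)$ held fixed in the bracket, this gives
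\[
Y_{dA(Y_\xi)\zeta}(x)+[Y_\xi,Y_{\zeta+A\zeta}](x)=0.
\]
So at a close pair, $dA(Y_\xi)\zeta+[\xi,\zeta+A\zeta]$ lies within $Cr|\xi||\zeta|$ of $\fk(x,r)$. Projecting to $\fh^\perp$ along $\fk(x,r)$, we find
\begin{equation}\label{equ:derivative}
du_r(Y_\xi)=-\alpha(\xi)+O(\eta|\xi|).
\end{equation}
For small $\eta$, the controlled map $u_r$ is therefore a submersion at every close pair, with bounds independent of $\eta$. The implicit function theorem gives (1) and the first part of (2). The map $\xi\mapsto Y_\xi(y)$ is an isometry from $\fk(y,r)^\perp$ to $(T_yM,g_r)$. By (\ref{equ:derivative}), it identifies $T_yS$ with a subspace within $O(\eta)$ of $\fn\cap\fh^\perp$. Since $\fh^\perp=(\fn\cap\fh^\perp)\oplus\fn^\perp$, the rest of (2) follows.

For (3), let $v=Y_\xi(y)$ with $\xi\perp\fk(y,r)$. Then $|v|_{tr}$ is the minimum of $|\delta_t^{-1}(\xi+\zeta)|$ over $\zeta\in\fk(y,r)$. At $t=1$ the minimum is attained at $\zeta=0$, so
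\[
-\tfrac12\,r\,\partial_r|v|_r^2=\langle\mathcal{D}\xi,\xi\rangle,
\]
where $\mathcal{D}$ multiplies $\fg_i$ by $i$. The eigenvalues of $\mathcal{D}$ on $\fn\cap\fh^\perp$ are the weights. So this quadratic form on $T_yS$ has eigenvalues $a_i+O(\eta)$ relative to $g_r$. Integrating in $\log r$ gives (3), with $a=a_1-C\eta$ and $b=\sum a_i+C\eta$. By (\ref{equ:subcritical}), $b<na$ for small $\eta$.

For (4), the dual metric of $t^2g_{tr}$ is $\sum t^{2(\deg\xi-1)}Y_\xi\otimes Y_\xi$, summed over a homogeneous orthonormal basis. It is controlled for $g_r$, uniformly in $t$. Since $\fg_1+\fh=\fg$ and $\fk(x,r)$ is near $\fh$, the terms of degree one are uniformly positive definite at $x$.
\end{proof}

We shall approximate the parametrization by diffeomorphisms that are regular at a scale depending on the point.

\begin{defi}
A \emph{$K$-stage} is a pair $(F,\sigma)$, where $\sigma:(M,d)\to(0,r_0]$ is $1$-Lipschitz and $F$ is a diffeomorphism of $M$ that is $K$-regular from $g_{\sigma(x)}$ to $g$ at each point $x$.
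\end{defi}

If $\sigma$ is $1$-Lipschitz and maps $T_i$ satisfy $d(T_i(x),x)\leq\beta_i\sigma(x)$ for all $x$, then induction shows that their composition $T$ satisfies
\begin{equation}\label{equ:displacement}
d(T(x),x)\leq\Big(\prod(1+\beta_i)-1\Big)\sigma(x).
\end{equation}
The next proposition carries a stage through any number of scales at which $\fk$ stays near $\fh$.

\begin{prop}\label{prop:neck}
There are an open neighborhood $U$ of $\fh$ in the Grassmannian and $r_{\fh}>0$ with the following property. Given $K\geq1$ and $\beta>0$, there are $K',c>0$ such that each $K$-stage $(F,\sigma)$ with $\sigma\leq r_{\fh}$ is the first term of a sequence of $K'$-stages $(F_j,\sigma_j)$, $j\geq0$, satisfying:
\begin{itemize}
\item[(1)] $c\sigma_j\leq\sigma_{j+1}\leq\sigma_j$;
\item[(2)] $d(F_i^{-1}F_j(x),x)\leq\beta\sigma_i(x)$ for all $x$ and all $i\leq j$;
\item[(3)] if $0<r\leq\sigma(x)$ and $\fk(x,r')\in U$ for all $r'\in[r,\sigma(x)]$, then $\sigma_j(x)\leq r/c$ whenever $4^{-j}\leq r$.
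\end{itemize}
\end{prop}
\begin{proof}
Take $S$ and $\eta$ from Lemma \ref{lemm:spine} and put $r_{\fh}=\eta/2$. We will choose small numbers $\rho$, $\epsilon\leq1/4$ and $\tau$, in this order. None depends on the particular stage.

\emph{The tubes.} Use Theorem \ref{thm:NSW} to form a Whitney partition of unity $\{\psi_i\}$ of bounded overlap, with $\psi_i$ supported in $B(y_i,\sigma(y_i)/2)$ and controlled for $g_{\sigma(y_i)}$. The function $\ts=\frac12\sum\sigma(y_i)\psi_i$ satisfies $\sigma/4\leq\ts\leq\sigma$, and $\ts/\ts(x)$ is controlled near $x$ for every $g_r$ with $r\leq\sigma(x)$. It follows that the metrics
\[
\tg_t(x)=g_{t\ts(x)}(x),\qquad0<t\leq1,
\]
have uniformly bounded geometry, that $x\mapsto\fk(x,t\ts(x))$ is controlled for $\tg_t$, and that the identity is uniformly bounded at $x$ from $\tg_t$ to $g_{t\sigma(x)}$. Let $\gamma_j$ be the restriction of $\tg_{\epsilon^j}$ to $S$, and define
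\[
E_j=\{y\in S:|A(y,t\ts(y))|\leq\eta\ \text{ for all }t\in[\epsilon^j,1]\}.
\]
These sets decrease with $j$, and they are compact by Lemma \ref{lemm:spine}(1). Let $N_j$ be the open $2\rho$-neighborhood of $E_j$ in $(S,\gamma_j)$. Since $\tg_t\leq\tg_{\epsilon^j}$ for $t\geq\epsilon^j$, we can fix $\rho$ independently of $\epsilon$ and $j$ so that the following hold. The closure $\overline{N_j}$ is a compact subset of $S$. The pair $(y,t\ts(y))$ is close for $y\in\overline{N_j}$ and $t\in[\epsilon^j,1]$. Each point of $N_j$ lies in $B(y,\epsilon^j\sigma(y)/4)$ for some $y\in E_j$.

By Lemma \ref{lemm:spine}(2), $\gamma_j$ has bounded geometry near $\overline{N_j}$, with data independent of $\epsilon$ and $j$. Since $\gamma_{j+1}\geq16\gamma_j$, the $\rho$-neighborhood of $\overline{N_{j+1}}$ in the metric $\gamma_j$ lies in $N_j$.

For $y\in S$ and $w\in\R^q=\fn^\perp$, let $\Theta_j(y,w)$ be the image of $y$ under the time-one flow of $X_{\delta_rw}$, where $r=\epsilon^j\ts(y)$. Then
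\begin{equation}\label{equ:tubes}
\Theta_{j+1}=\Theta_j\circ(\id\times D),\qquad D=\delta_\epsilon|_{\R^q}.
\end{equation}
In the charts of Theorem \ref{thm:NSW}, $\Theta_j$ has uniformly bounded derivatives near $N_j\times\{0\}$. By Lemma \ref{lemm:spine}(2) and the inverse function theorem, it is injective and $C$-bounded from $\gamma_j\oplus e$ to $\tg_{\epsilon^j}$ on a ball of fixed radius about each point of $N_j\times\{0\}$. Here $C$ is independent of $\epsilon$ and $j$. For small $\tau$ it is injective on all of $N_j\times\BB(\tau)$. Indeed, two points with the same image have base points within $C\tau$ of each other, and these lie on a single graph.

Thus the sets $\Omega_j=\Theta_j(N_j\times\BB(\tau))$ are open and decrease with $j$. By (\ref{equ:distances}), for small $\tau$,
\begin{equation}\label{equ:sandwich}
\bigcup_{y\in E_j}B(y,c\tau\epsilon^j\sigma(y))\subset\Omega_j\subset\bigcup_{y\in E_j}B(y,\epsilon^j\sigma(y)/2).
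\end{equation}

\emph{The maps.} Suppose that $\fh$ is subcritical. By (R1) and (R2) there is $K_2\geq K_1(n)$, independent of $\epsilon$ and $\tau$, such that for $j=0$ and $F_0=F$,
\begin{equation}\label{equ:induction}
F_j\circ\Theta_j\ \text{ is $K_2$-regular from $\tau^{-2}(\gamma_j\oplus e)$ on }N_j\times\BB(\tau).
\end{equation}
Let $\theta$ be given by Proposition \ref{prop:step} for $K_2$, $\rho$ and the data of the $\gamma_j$. It does not depend on $\epsilon$. Now fix $\epsilon$ so that
\[
\Lambda=\epsilon^{-a}\geq2,\qquad\epsilon^{na-b}\leq\theta.
\]
By Lemma \ref{lemm:spine}(3), condition (\ref{equ:room}) holds for $\gamma=\gamma_j$, $\gamma'=\gamma_{j+1}$ and $E=\overline{N_{j+1}}$. Moreover $\gamma_{j+1}$ is controlled for $\gamma_j$, with bounds depending on $\epsilon$ but not on $j$. So one small $\tau$ serves for all $j$. Given (\ref{equ:induction}), apply Proposition \ref{prop:step} to $F_j\circ\Theta_j$. Let $T_j$ be the conjugate of the resulting map by $\Theta_j$, extended by the identity, and put $F_{j+1}=F_j\circ T_j$. By (\ref{equ:tubes}), statement (\ref{equ:induction}) holds for $j+1$.

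Each $T_j$ is compactly supported in $\Omega_j$. It moves points by at most $C\tau$ in $\tg_{\epsilon^j}$, with $C$ independent of $\tau$. Hence $d(T_j(x),x)\leq C\tau^{1/\nu}\epsilon^j\sigma(x)$. By (\ref{equ:displacement}), we can fix $\tau$ so that
\begin{equation}\label{equ:small}
d(F_i^{-1}F_j(x),x)\leq\beta\epsilon^i\sigma(x),\qquad i\leq j.
\end{equation}
From now on constants may depend on $\epsilon$ and $\tau$. Then $T_j$ is $C$-bounded for $\tg_{\epsilon^j}$, and so
\begin{equation}\label{equ:regular}
F_j\text{ and }F_{j+1}\text{ are $C$-regular from $g_{\epsilon^j\sigma(x)}$ at each }x\in\Omega_j.
\end{equation}

If $\fh$ is Euclidean, then $q=0$ and $\Omega_j=N_j$. We take $\epsilon=1/4$, $T_j=\id$ and $F_j=F$. Then (\ref{equ:small}) is trivial, and (\ref{equ:regular}) follows from Lemma \ref{lemm:spine}(4), (R1) and (R2).

\emph{The scale functions.} In both cases define
\[
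\sigma_j(x)=\min\Big\{\sigma(x),\ \inf_{i\leq j,\ y\in E_i}\big(\epsilon^i\sigma(y)+d(x,y)\big)\Big\}.
\]
These functions are $1$-Lipschitz, $\sigma_0=\sigma$, and $\epsilon\sigma_j\leq\sigma_{j+1}\leq\sigma_j$. This gives (1), and together with (\ref{equ:small}) it gives (2).

If $x\in\Omega_i$ and $i\leq j$, then $\sigma_j(x)\leq3\epsilon^i\sigma(x)$ by (\ref{equ:sandwich}). If $x\notin\Omega_i$, we claim that $\sigma_j(x)\geq c\epsilon^i\sigma(x)$. The terms of index less than $i$ in the infimum are at least $\epsilon^i\sigma(x)$, because $\sigma(x)\leq\sigma(y)+d(x,y)$. For the other terms $y\in E_i$, so $d(x,y)\geq c\epsilon^i\sigma(y)$, and the same inequality proves the claim.

Now there are three cases. Near a point $x\notin\Omega_0$ we have $F_j=F$, and $\sigma_j(x)\asymp\sigma(x)$. Near $x\in\Omega_i\setminus\Omega_{i+1}$ with $i<j$ we have $F_j=F_{i+1}$, and $\sigma_j(x)\asymp\epsilon^i\sigma(x)$. For $x\in\Omega_j$ we have $\sigma_j(x)\asymp\epsilon^j\sigma(x)$. By (\ref{equ:regular}), $(F_j,\sigma_j)$ is a $K'$-stage with $K'$ independent of $j$.

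\emph{Proof of (3).} Let $U$ consist of the graphs of maps $\fh\to\fh^\perp$ of norm less than $\eta'$. The small number $\eta'$, and the constants used to choose it, depend only on $M$ and $\fh$. If $\ts(x)<r$, then $\sigma_j(x)\leq4r$. Otherwise let $i$ be the largest integer with $\epsilon^i\ts(x)\geq r$, and note that $i\leq j$. By Lemma \ref{lemm:spine}(1) there is $y\in S$ with $d_r(x,y)\leq C\eta'$. For small $\eta'$ this gives $d(x,y)\leq r/2$. Then for $t\in[\epsilon^i,1]$ the scale $r'=t\ts(y)$ lies in $[r/8,2\sigma(x)]$. By (\ref{equ:conjugation}) and (\ref{equ:scales}), both $|A(x,r')|$ and $d_{r'}(x,y)$ are at most $C\eta'$. Hence $|A(y,r')|\leq C\eta'\leq\eta$ for small $\eta'$. Thus $y\in E_i$, and
\[
\sigma_j(x)\leq\epsilon^i\sigma(y)+r/2\leq7r/\epsilon.\qedhere
\]
\end{proof}

The constant $K'$ is larger than $K$, so we may apply Proposition \ref{prop:neck} only a bounded number of times. The following lemma shows that this is enough. For a compact set $Y\subset M$, let $\mathcal{T}$ be the set of blow-ups at points of $Y$. A diagonal argument shows that it is compact, and so is its subset of graded elements.

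\begin{lemm}\label{lemm:intervals}
Let open sets $U_1,\dots,U_p$ cover the graded elements of $\mathcal{T}$. There are $r_1,C_0>0$ and $I\in\mathbb{N}$ such that if $d(x,Y)\leq r_1$, then $(0,r_1]$ is a union of at most $I$ relatively closed intervals with the following property. Either the ratio of the endpoints is at most $C_0$, or $r\mapsto\fk(x,r)$ maps the interval into a single $U_i$.
\end{lemm}
\begin{proof}
Use the Pl\"ucker embedding of the Grassmannian. If $\sum\omega_l$ is the decomposition by degree of a multivector representing $\fk(x,1)$, then $\sum r^{-l}\omega_l$ represents $\fk(x,r)$. Fix a small $\zeta>0$. For two nonzero terms of this sum, the set of $r$ where the ratio of their norms lies in $[\zeta,1/\zeta]$ is an interval whose endpoints have ratio at most $\zeta^{-2}$. The number of these intervals is bounded in terms of $\fg$. On the closure of each complementary interval, one fixed term exceeds each of the others by the factor $1/\zeta$. There $\fk(x,r)$ stays within $C\zeta$ of a single point of projective space, which is fixed by the dilations.

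Choose $r_1$ so that $\fk(x,r)$ is within $\zeta$ of $\mathcal{T}$ when $r\leq r_1$ and $d(x,Y)\leq r_1$. If the conclusion failed for arbitrarily small $\zeta$, we would obtain a sequence of sets, none contained in any $U_i$, shrinking to a dilation invariant element of $\mathcal{T}$. This element lies in some $U_i$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:local}]
We first reduce Theorem \ref{thm:local} to closed manifolds. Identify a neighborhood of the given point with an open subset of the sphere and cut off the $X_i$. Add fields that vanish near the point and span the tangent space on the closure of the set where the cutoff is not $1$. Near the point the metric is unchanged. The new subspaces $\fk(x,r)$ are the preimages of the old ones under the graded homomorphism killing the new generators, so the weights are also unchanged. Necessity in Theorem \ref{thm:local} now follows from Propositions \ref{prop:capacity} and \ref{prop:necessity}.

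It remains to construct the parametrization. Let $Y$ be $M$ or the given point, and assume that all graded blow-ups at points of $Y$ are Euclidean or subcritical. Cover them by finitely many neighborhoods $U_1,\dots,U_p$ from Proposition \ref{prop:neck}. Apply Lemma \ref{lemm:intervals}, taking $r_1$ smaller than the corresponding numbers $r_{\fh}$. Fix $\beta>0$ with $(1+\beta)^{pI}\leq1.01$. Let $r_*\in(0,r_1/16)$. No constant below depends on $r_*$.

Start with the stage $(\id,r_1)$. A \emph{cycle} consists of the following operations for $U_1,\dots,U_p$ in turn. Apply Proposition \ref{prop:neck}, stop at an index $j$ with $4^{-j}\leq r_*$, and then multiply the scale function by $\frac12\min\{c,1/C_0\}$. The last operation again yields a stage.

Suppose that $d(x,Y)\leq r_1$, and consider an interval from Lemma \ref{lemm:intervals} containing the scale at $x$ when a cycle begins. When the cycle ends, the scale at $x$ is at most $r_*$ or lies strictly below this interval. For an interval of bounded ratio this is clear. For one mapped into $U_i$, it follows from Proposition \ref{prop:neck}(3) when the turn of $U_i$ comes, unless it has already happened. So after $I$ cycles the scale at $x$ is at most $r_*$.

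List all the stages produced as $(F_i,\sigma_i)$, and let $F$ be the last map. Proposition \ref{prop:neck} was applied $pI$ times, so these are $K$-stages for a fixed $K$, and $c\sigma_i\leq\sigma_{i+1}\leq\sigma_i$. By (\ref{equ:displacement}),
\begin{equation}\label{equ:tail}
d(F_i^{-1}F(y),y)\leq\sigma_i(y)/100\qquad\text{for all $i$ and all }y\in M.
\end{equation}
Let $L(x,t)$ be the maximum of $d_g(F(x),F(y))$ over $d(x,y)\leq t$, and $l(x,t)$ its minimum over $d(x,y)\geq t$. We claim that
\begin{equation}\label{equ:weak}
L(x,2t)\leq C\,l(x,t)\qquad\text{if }d(x,Y)\leq r_1\text{ and }r_*\leq t\leq r_1/8.
\end{equation}
Put $r=8t$ and choose $i$ with $\sigma_i(x)\leq r\leq\sigma_{i-1}(x)$. On $B(x,r/2)$ we have $cr/2\leq\sigma_i\leq3r/2$, so $F_i$ is $C$-regular from $g_r$ there. By (R3) along $d$-geodesics from $x$, all singular values of $dF_i$ on this ball are comparable to a single number $\lambda$. By (\ref{equ:tail}), the map $T=F_i^{-1}F$ moves each $y$ by at most $(r+d(x,y))/100$. Thus it sends $\overline B(x,r/4)$ into $B(x,r/2)$, and $L(x,2t)\leq C\lambda$.

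If $d(x,y)\geq r/8$, then $d(T(y),x)\geq r/10$, while $d(T(x),x)\leq r/100$. By (\ref{equ:distances}), every path from $T(x)$ to $T(y)$ has $g_r$-length at least $c$ inside $B(x,r/2)$. Apply this to the preimage under $F_i$ of a shortest $g$-geodesic from $F(x)$ to $F(y)$. We get $l(x,t)\geq c\lambda$, which proves (\ref{equ:weak}).

We now let $r_*\to0$. Let $d(x,Y)\leq r_1/2$ and $r_*\leq t\leq r_1/8$. Take points $x_j$ with $d(x,x_j)=2^jt$ for all $j\geq0$ with $2^jt\leq r_1/8$. For $j<j'$, (\ref{equ:weak}) gives
\[
d_g(F(x_j),F(x_{j'}))\geq l(x_j,2^jt)\geq c\,L(x_j,2^{j+1}t)\geq c\,L(x,t).
\]
Since $(M,g)$ is compact and the number of these points grows as $t\to0$, the quantity $L(x,t)$ is bounded by a function of $t$ alone that tends to zero. In the other direction, (\ref{equ:weak}) gives $l(x,t)\geq c\,l(x,2t)$. Also $l(x,r_1/16)\geq c$, because $F$ moves points by at most $r_1/100$. So $l(x,t)$ is bounded below by a positive function of $t$.

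By the Arzel\`a--Ascoli argument, a sequence of the maps $F$ with $r_*\to0$ converges uniformly on $\{d(\cdot,Y)\leq r_1/2\}$ to a continuous injective map $f$. By (\ref{equ:weak}),
\[
d_g(f(x),f(y))\leq C\,d_g(f(x),f(z))\qquad\text{if }d(x,y)\leq d(x,z)\leq r_1/8.
\]
For $d(x,z)>r_1/8$ the same inequality follows from the lower bound on $l$. Thus $f$ is weakly quasisymmetric on a connected doubling space, and hence quasisymmetric. By invariance of domain it is open on the interior of its domain. If $Y=M$, it is therefore onto. If $Y$ is a point, we restrict $f$ to a small neighborhood and compose with a smooth chart.
\end{proof}

\section{Uniformization of surfaces}\label{sec:surfaces}

In dimension two, condition (e) always holds. This extends Meyerson's theorem to all smooth structures, including the conformality off the singular set that is used in \cite{GJR}. The \emph{Riemannian set} of $M$ is the open set where the $X_i$ span the tangent space. There $d$ is locally the distance of a smooth Riemannian metric.

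\begin{thm}\label{thm:surfaces}
Every closed sub-Riemannian surface admits a quasisymmetric homeomorphism onto a surface of constant curvature that is smooth and conformal on the Riemannian set.
\end{thm}
\begin{proof}
Let $\fh$ be a graded blow-up. If $k=1$, then (\ref{equ:subcritical}) reads $a_1<2a_1$. If $k=2$, then $\fg/\fh$ is a two-dimensional nilpotent Lie algebra. It is abelian, so $\fh$ is Euclidean. Theorem \ref{thm:main} gives a quasisymmetric homeomorphism $f:(M,d)\to(M,g)$.

On the Riemannian set $R$, the map $f$ is quasiconformal. Push the conformal structure of $R$ forward to $f(R)$, and use that of $g$ elsewhere. This is a bounded measurable conformal structure. By the measurable Riemann mapping theorem and the uniformization theorem, a quasiconformal homeomorphism $\phi$ takes it to the structure of a constant curvature metric. A quasiconformal map between closed Riemannian surfaces is quasisymmetric, so $\phi\circ f$ is quasisymmetric. On $R$ it is $1$-quasiconformal, and hence smooth and conformal.
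\end{proof}

\section{A family of examples}\label{sec:examples}

In dimension three, condition (e) excludes exactly two kinds of graded blow-ups: those for which $\fg/\fh$ is the Heisenberg algebra, and those with $k=2$ and $a_2\geq2a_1$. We conclude with a family that exhibits the second kind of threshold in every dimension $n\geq3$.

\begin{thm}\label{thm:grushin}
Let $0\leq\alpha_1\leq\cdots\leq\alpha_{n-1}$ be integers. The metric on $\R^n$ defined by
\[
\partial_x,\quad x^{\alpha_1}\partial_{y_1},\quad\dots,\quad x^{\alpha_{n-1}}\partial_{y_{n-1}}
\]
is quasisymmetrically equivalent to the Euclidean metric if and only if
\[
\sum_{i=1}^{n-1}(\alpha_i-\alpha_1)\leq\alpha_1.
\]
\end{thm}
\begin{proof}
We may assume $\alpha_{n-1}\geq1$. With $\nu=1+\alpha_{n-1}$, the map $\xi\mapsto X_\xi$ is a homomorphism onto the span of $\partial_x$ and the fields $x^l\partial_{y_i}$, $0\leq l\leq\alpha_i$. The dilations $(x,y)\mapsto(rx,(r^{1+\alpha_i}y_i)_i)$ and the translations in $y$ show that $\fk((x,y),r)=\fk_{x/r}$, where $\fk_t=\fk((t,0),1)$. So the blow-ups at the origin are the $\fk_t$ and their limits as $t\to\pm\infty$. These limits are also blow-ups at the Riemannian points $(\pm1,0)$, and they are Euclidean. The $\fk_t$ are distinct, as one sees from the fields $(x-t)\partial_{y_{n-1}}$. Since $\delta_r\fk_t=\fk_{rt}$, only $\fk_0$ is graded.

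An element $\xi$ normalizes $\fk_0$ exactly when $X_\xi$ has no $\partial_x$ component. So the weights are the degrees $1+\alpha_i$ of the fields $\partial_{y_i}$, and (\ref{equ:subcritical}) becomes the stated inequality. By Theorem \ref{thm:local}, it is necessary and sufficient for a quasisymmetric chart at the origin. Given such a chart, precompose it with dilations of ratio tending to zero and normalize by Euclidean similarities. A subsequence converges to a quasisymmetric embedding of the whole space. Its image is open and complete, and so it is $\R^n$.
\end{proof}

For instance, the fields $\partial_x,\,x\partial_y,\,x^2\partial_z$ define a space quasisymmetrically equivalent to $\R^3$, while $\partial_x,\,x\partial_y,\,x^3\partial_z$ do not. The same computation shows that the base points in the definition of a blow-up must be allowed to move.

\begin{cor}\label{cor:moving}
The polynomial vector fields
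\[
\partial_x,\qquad(x^2+y^2+z^2)\,\partial_y,\qquad(x^2+y^4+z^4)\,\partial_z
\]
define a metric on $\R^3$ that is Riemannian except at the origin. Its tangent cone at every point is quasisymmetrically equivalent to $\R^3$. However, no neighborhood of the origin embeds quasisymmetrically in $\R^3$.
\end{cor}
\begin{proof}
By Bella\"iche's theorem \cite{Bel}, the tangent cone at the origin is given by the nilpotent approximation $\partial_x,\,x^2\partial_y,\,x^2\partial_z$. Theorem \ref{thm:grushin} applies to it, and the other tangent cones are Euclidean.

Now let $t\to0$ and $r=t^{3/2}$, and use the coordinates given by $x=r\bar x$, $y=t+rt^2\bar y$, $z=r^3\bar z$. After multiplication by $r$, the three fields converge smoothly on compact sets to $\partial_{\bar x},\,\partial_{\bar y},\,\bar x^2\partial_{\bar z}$. Hence $\fk((0,t,0),r)$ converges to the subalgebra $\fk_0$ of the previous proof, for the exponents $(0,2)$. This is a graded blow-up at the origin with weights $1$ and $3$. It is neither Euclidean nor subcritical, and Theorem \ref{thm:local} completes the proof.
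\end{proof}

\end{document}
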